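# Nonparametric Identification and Estimation of Cell Types from Bulk Expression Data Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

Inference on cell types from bulk expression data usually starts from a signature matrix measured in another study. Without one, existing guarantees call for marker genes, nearly unmixed samples or a specified distribution. In this article, we show that none of these is needed. If the genes fall into three independent modules, or follow an unknown network of bounded degree, then bulk data on a fixed number of genes determine the distribution of the cell-type proportions and the distribution of expression in each cell type. The only other explanations of the data use cell types that are themselves mixtures of the true ones. The result holds for almost every signature matrix and allows arbitrary dependence between cell types, under a support condition met by gamma and log-normal expression. It fails with two modules. We construct a consistent estimator and confidence sets for individual proportions whose coverage is asymptotically exact on the whole simplex. With $K$ cell types and one gene whose density is positive and $\beta$-smooth at the origin, the minimax rate for the signature matrix is $n^{-\beta/(2\beta+K)}$. We also give conditions for root-$n$ cell-type-specific inference.

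## 1 Introduction

A bulk tissue sample averages the expression of several cell types. Both the proportions of these cell types and the expression within each of them vary between subjects, and neither is observed. Deconvolution aims to separate the two, so that bulk cohorts can answer cell-type-specific (CTS) questions. Methods for CTS analysis such as TCA (Rahmani et al., 2019), bMIND (Wang et al., 2021) and Unico (Chen et al., 2024) take estimated proportions as input. These estimates usually rest on a signature matrix from other donors and another platform.

Two recent methods quantify the resulting uncertainty under dependence between genes. Cai et al. (2022) proposed DECALS, which gives a normal approximation for constrained least squares as the number of genes grows. It treats the signature matrix as exact, requires positive proportions, and estimates covariances under independence between cell types. An inexact signature matrix is left there as an open problem. MEAD (Xie et al., 2022) allows a noisy reference and characterizes identifiability under gene-specific platform effects. Its inference assumes that these effects are i.i.d., that the reference donors come from the study population, and again that the number of genes grows.

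Reference-free methods avoid the external data, but in general they recover only linear combinations of the proportions (Rahmani et al., 2018). Known remedies assume marker genes or pure samples (Donoho and Stodden, 2003; Patanè et al., 2026), a factor that is sufficiently scattered toward the boundary of the orthant (Fu et al., 2018), or a known law for the proportions (Wu et al., 2021). Fan et al. (2026) obtain nonparametric rates for a different problem, in which densities are mixed and each mixture is sampled repeatedly.

In this paper, we show that the distribution of bulk expression determines the cell types. Theorem 1 establishes this with no reference, no markers, no pure samples and no parametric family. Cell types may be dependent, and as few as $3(K-1)$ genes suffice. Theorem 2 gives a consistent estimator, together with confidence sets for individual proportions that need no normal approximation and remain valid on the boundary. Theorem 3 shows that samples with unusually low expression of one gene locate the pure cell types at a polynomial rate, and that this rate is minimax. Theorem 4 gives root-$n$ inference for CTS means and covariances. To our knowledge, no earlier result identifies this model nonparametrically when both the proportions and the signature matrix are unknown.

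Several ideas come from earlier work. The use of three conditionally independent views follows Kruskal (1977), Hu and Schennach (2008) and Allman et al. (2009). Here we prove, for almost every signature matrix, the injectivity that such arguments require. Our moment formula is a polynomial analogue of the observable operators of Hsu et al. (2012). Extrapolation from regressors of limited range is familiar in random coefficient models with *observed* regressors (Gaillac and Gautier, 2021). Our notion of irreducibility adapts that of Katz-Samuels et al. (2019), and our determinant criterion is in the spirit of Fu et al. (2018).

Section 2 presents the model and the identification theorem. Section 3 treats estimation, Section 4 treats CTS analysis, and Section 5 discusses limitations. All proofs are in the Supplementary Materials.

## 2 Identification of cell types from bulk samples

### 2.1 Deconvolution model and assumptions

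Let there be $p$ genes and $K\ge2$ cell types. Put $r=K-1$, and let $\Delta$ be the probability simplex in $\mathbb R^K$. We observe independent copies $y_1,\dots,y_n$ of

$$y=\sum_{k=1}^K\pi_kx^{(k)}=X\pi. \tag{1}$$

The proportions $\pi\in\Delta$ have law $G$. The matrix $X=(x^{(1)},\dots,x^{(K)})\in[0,\infty)^{p\times K}$ has law $F$ and is independent of $\pi$. We call $(G,F)$ a *model*. The signature matrix is $W=\mathbb EX$, and $\Sigma^{(k)}=\mathrm{Cov}(x^{(k)})$. A subscript $j$ or $T$ on $X$, $W$ or the generic vector $y$ selects a gene or a set of genes, and $y_{ij}$ denotes gene $j$ in sample $i$. Throughout, $p$ and $K$ are fixed.

Given a graph on the genes, two gene sets are *separated* if they are disjoint and no edge joins them. The graph is a *network* for $F$ if $X_S$ and $X_T$ are independent whenever $S$ and $T$ are separated. We work under either of two conditions.

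* **(D1)** The network consists of three known disjoint cliques, called modules, each with at least $r$ genes.
* **(D2)** The network is unknown, its maximum degree is at most $s$, and $p\ge r(4s+3)$.

A model is *admissible* if it satisfies the chosen condition. Under (D1), we call every gene set *accessible*. Under (D2), $T$ is accessible if $(2s+1)|T|+r\le p$, which includes all sets of at most $2r$ genes.

Let $\Phi_d$ be the vector of monomials of degree at most $d$ in $r$ variables, with first entry $1$, and let $\theta=(\pi_1,\dots,\pi_r)$. For a set $S$ of $r$ genes, expanding (1) gives

$$\mathbb E\{\Phi_d(y_S)\mid\pi\}=L_{S,d}\,\Phi_d(\theta),$$

where the square matrix $L_{S,d}$ depends only on moments of $X_S$. We call $S$ *informative* if $L_{S,d}$ is invertible for every $d$.

A model is *regular* if the support of $G$ has nonempty interior in $\Delta$, all moments of $X$ are finite, and every set of $r$ genes is informative. It is *irreducible* if, for $b\in\mathbb R^K$,

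$$Xb\ge0\ \text{ almost surely}\quad\Longrightarrow\quad b\ge0. \tag{2}$$

### 2.2 The identification theorem

**Theorem 1.** *Let $(G,F)$ be admissible and regular. Let $(G',F')$ be any admissible model, with variables $(\pi',X')$, that gives the same law of $y$.*

*(i) There is an invertible matrix $B$ with $\mathbf 1^\top B=\mathbf 1^\top$ such that*

$$B\pi'\overset d=\pi,\qquad X_j'\overset d=X_jB,\qquad X_T'v\overset d=X_TBv$$

*for every gene $j$, every accessible $T$ and every $v\in\Delta$.*

*(ii) If $(G,F)$ is irreducible, then $B\ge0$. If both models are irreducible, then $B$ is a permutation matrix.*

Thus, among irreducible models and up to labels, the bulk law determines the law of the proportions and each gene's joint law across cell types. On every accessible set, it also determines the law of a sample of any composition $v$. Taking $v=e_k$ gives the expression distribution of pure cell type $k$, even if all subjects have nearly the same composition.

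When $B\ge0$, the competing cell types are fixed mixtures of the true ones. No data can exclude this alternative, since $X\pi=(XB)(B^{-1}\pi)$ is a valid representation whenever $B^{-1}\pi$ stays in $\Delta$.

We now comment on the assumptions. *First*, neither (D1) nor (D2) restricts dependence between cell types. Condition (D1) also allows arbitrary dependence within modules, and (D2) is a dependency graph condition of the kind used for MEAD. *Second*, (2) holds as soon as one row $X_j$ has support $[0,\infty)^K$. This covers nondegenerate multivariate log-normal expression, and gamma margins joined by a nondegenerate Gaussian copula. By contrast, (2) with $W$ in place of $X$ would require a marker gene for every cell type. *Third*, informativeness fails only on a null set of signature matrices, whatever the law of the relative fluctuations.

**Proposition 1.** *Let $\xi$ be a nonnegative random $p\times K$ matrix whose entries have mean one, have all moments finite, and are all positive with positive probability. For Lebesgue-almost every $W\in(0,\infty)^{p\times K}$, every set of $r$ genes is informative for the entrywise product $X=W\circ\xi$.*

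The number of modules cannot be lowered.

**Proposition 2.** *For two independent modules of any sizes at least $r$, there are two regular irreducible models with the same law of $y$ whose mean proportions differ under every relabeling.*

Taking two modules of size $s+1$ shows that the bound on $p$ in (D2) must grow linearly in $s$. We also note that Theorem 1 applies to counts that are independent Poisson given $y$, with means $y_j$. Their generating function determines the Laplace transform of $y$.

### 2.3 Unbiased estimation of polynomials in the proportions

The proofs and the estimators share one construction. Take pairwise separated sets $S_1,S_2,S_3$ of $r$ genes each, with $S_3=\{j_1,\dots,j_r\}$, and define

$$\eta=W_{S_3}\pi,\qquad M=\begin{pmatrix}\mathbf 1^\top\\ W_{S_3}\end{pmatrix},\qquad \zeta=\begin{pmatrix}1\\ \eta\end{pmatrix}=M\pi .$$

In a regular model $M$ is invertible, because $L_{S_3,1}$ is. Hence $\eta$ represents $\pi$ in unknown affine coordinates. Consider the bulk moment matrices

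$$C=\mathbb E\{\Phi_d(y_{S_1})\Phi_d(y_{S_2})^\top\},\qquad C_l=\mathbb E\{y_{j_l}\Phi_d(y_{S_1})\Phi_d(y_{S_2})^\top\}.$$

For a multi-index $\alpha$ with $|\alpha|\le d$, put

$$u_\alpha=\Phi_d(y_{S_2})^\top(C^{-1}C_1)^{\alpha_1}\cdots(C^{-1}C_r)^{\alpha_r}e_1. \tag{3}$$

Lemma S1 shows that $\mathbb E(u_\alpha\mid\pi)=\eta^\alpha$. The bulk law therefore supplies an unbiased estimator of every polynomial in $\eta$.

Next, let $g$ be a monomial of degree $e$ in genes separated from $S_2$. Then $\mathbb E\{g(y)\mid\pi\}$ is a polynomial $\mu_g(\eta)$ of degree at most $e$. Conditional independence gives $\mathbb E\{g(y)u_\alpha\}=\mathbb E\{\mu_g(\eta)\eta^\alpha\}$, so that

$$\mu_g(\cdot)=\Phi_e(\cdot)^\top\big[\mathbb E\{\Phi_e(\eta)\Phi_e(\eta)^\top\}\big]^{-1}\big(\mathbb E\{g(y)u_\alpha\}\big)_{|\alpha|\le e}. \tag{4}$$

The CTS moment $\mathbb Eg(x^{(k)})$ equals $\mu_g(W_{S_3}e_k)$. Once $M$ is found, such moments and the moments of $\pi=M^{-1}\zeta$ follow in closed form.

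## 3 Estimation and inference

From now on the true model is admissible. Unless stated otherwise, convergence is understood after a suitable relabeling of the estimated cell types.

### 3.1 Consistent estimation and confidence sets

Let $\mathcal M$ be the set of admissible models with $\max_{j,k}\mathbb EX_{jk}^3\le\Lambda_0$, for a given $\Lambda_0$. We assume that the true model belongs to $\mathcal M$. Write $\ell_{G,F}(t)=\mathbb Ee^{-t^\top X\pi}$ and $\ell_n(t)=n^{-1}\sum_ie^{-t^\top y_i}$. Let $(\hat G,\hat F)$ be a measurable solution of

$$\min_{(G',F')\in\mathcal M}\ \det\mathbb E(\pi'\pi'^\top)\quad\text{s.t.}\quad\|\ell_{G',F'}-\ell_n\|_{L^2[0,1]^p}\le n^{-1/3}, \tag{5}$$

chosen arbitrarily if no model is feasible. Among models that fit the data, (5) selects one whose proportions vary least.

For confidence sets, fix an accessible $T$ with $|T|\ge r$. Let $\hat X\sim\hat F$ have mean $\hat W$, and let $\hat\pi(y)$ minimize $\|y_T-\hat W_Tv\|$ subject to $\mathbf 1^\top v=1$. Let $\hat c(v)$ be the $(1-\gamma)$-quantile of $\|\hat\pi(\hat Xv)-v\|$, and set

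$$\hat{\mathcal C}(y)=\{v\in\Delta:\|\hat\pi(y)-v\|\le\hat c(v)\}.$$

**Theorem 2.** *Suppose that the true model is regular and irreducible. The following hold almost surely as $n\to\infty$.*

*(i) $\hat G\to G$ weakly. For every accessible $T$, the law of $\hat X_Tv$ converges to that of $X_Tv$ in the bounded Lipschitz metric, uniformly in $v\in\Delta$. The fitted CTS means and covariances converge to $W$ and $\Sigma^{(1)},\dots,\Sigma^{(K)}$.*

*(ii) If $X_T$ has a density and $y$ is a sample not used in (5), then*

$$\sup_{v\in\Delta}\Big|\mathbb P\{v\in\hat{\mathcal C}(y)\mid\pi=v,\ \hat F\}-(1-\gamma)\Big|\to0 .$$

The supremum includes compositions on the boundary and compositions never seen in the cohort. For a member of the cohort, one leaves that sample out of (5).

### 3.2 Rates of convergence

Let $\psi$ collect $W$, the matrices $\Sigma^{(k)}$, $\mathbb E\pi$ and $\mathrm{Cov}(\pi)$. By Section 2.3, estimating $\psi$ reduces to estimating $M$. We do this using the lower tail of one gene, say gene 1. If the row $X_1$ has a density $f$ that is continuous and positive at the origin, then

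$$\mathbb P(X_1\pi\le h\mid\pi)\sim\frac{f(0)\,h^K}{K!\;Q(\eta)}\quad(h\to0),\qquad Q(\eta)=\pi_1\cdots\pi_K .$$

The dependence between cell types enters only through the constant $f(0)$. Samples with low expression thus reveal the polynomial $Q$, whose linear factors are the rows of $M^{-1}$.

Fix $\beta>0$. Let $\varphi$ be a bounded function supported on $[0,1]$ with $\int_0^1\varphi(t)t^{K-1+m}dt=1\{m=0\}$ for all integers $0\le m<\beta$.

> **Algorithm 1** (Deconvolution from the lower tail)
>
> **Input:** Bulk expressions, and sets $S_1,S_2,S_3$ with gene 1 separated from $S_2$.
>
> **Step 1:** With $d=2K$, compute (3) from sample moments. Let $\hat u_{i\alpha}$ be its value in sample $i$.
>
> **Step 2:** With $h=n^{-1/(2\beta+K)}$ and $|\alpha|,|\alpha'|\le K$, compute
> $$\hat m_\alpha=\frac1n\sum_i\hat u_{i\alpha},\qquad \hat J_{\alpha\alpha'}=\frac1{nh^K}\sum_i\varphi(y_{i1}/h)\,\hat u_{i,\alpha+\alpha'}.$$
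>
> **Step 3:** Find a product of $K$ affine functions that is nearest in coefficients to $\Phi_K(\cdot)^\top\hat J^{-1}\hat m$. Rescale the factors so that they sum to one. Their coefficient vectors are the rows of $\hat M^{-1}$.
>
> **Output:** $\hat\psi$, computed from $\hat M$ and the sample version of (4).

Write $|x|=\sum_kx_k$. Let $\mathcal P(\beta,\Lambda)$ be the class of models that satisfy (D1) and the following conditions, for fixed $S_1,S_2,S_3$.

* **(a)** $\mathbb E\|X\|^{8K+2}$, $\|M^{-1}\|$ and $\|C^{-1}\|$ with $d=2K$ are at most $\Lambda$.
* **(b)** $\min_k\pi_k\ge1/\Lambda$ almost surely.
* **(c)** On $\{x\ge0:|x|\le1\}$, the row $X_1$ has a density $f$ with $|f(x)-P(x)|\le\Lambda|x|^\beta$. Here $P$ is a polynomial of degree less than $\beta$, with coefficients bounded by $\Lambda$ and $P(0)\ge1/\Lambda$.

Condition (b) excludes pure samples. Condition (c) implies irreducibility and holds for $\beta$-Hölder densities that are positive at the origin. Let $\mathrm{dist}$ denote Euclidean distance minimized over relabelings.

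**Theorem 3.** *Let $\epsilon_n=n^{-\beta/(2\beta+K)}$.*

*(i) Algorithm 1 satisfies $\mathrm{dist}(\hat\psi,\psi)=O_P(\epsilon_n)$ uniformly over $\mathcal P(\beta,\Lambda)$. Under (D2), with the network selected as in Section A6, the same rate holds at every regular model satisfying (b) and (c).*

*(ii) For all sufficiently large $\Lambda$, there is $c>0$ such that*

$$\liminf_{n\to\infty}\ \inf_{\tilde W}\ \sup_{\mathcal P(\beta,\Lambda)}\mathbb P\{\mathrm{dist}(\tilde W,W)\ge c\,\epsilon_n\}\ge\tfrac14,$$

*where the infimum is over all estimators.*

This is the rate for estimating a $K$-dimensional density at a point from direct observations, although neither $X$ nor $\pi$ is observed. It approaches $n^{-1/2}$ as $\beta$ grows. A polynomial rate persists when the density vanishes or diverges at the origin as gamma densities do.

**Proposition 3.** *Suppose that the model is regular and satisfies (b). Suppose that near the origin $X_1$ has density*

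$$\prod_kx_k^{\tau_k-1}\Big\{c_0+\sum_kc_kx_k+O(|x|^2)\Big\},$$

*with unknown $\tau_k>0$, $c_0>0$ and $c_1,\dots,c_K\ne0$. Then there is an estimator with $\mathrm{dist}(\hat\psi,\psi)=O_P(n^{-1/(\tau+4)})$, where $\tau=\sum_k\tau_k$.*

For example, the entries of $X_1$ may be independent gamma variables multiplied by log-normal subject effects that are arbitrarily correlated across cell types. We do not claim that this rate is optimal.

## 4 CTS analysis without known proportions

Either of the following conditions yields the parametric rate.

* **(R1)** The $K$ entries of $X_1$ are independent and have nonzero third cumulants.
* **(R2)** For a set $T_0$ of $K+1$ genes, $W_{T_0}=\mathrm{diag}(\lambda)U$. The platform effects $\lambda_j>0$ are unknown and arbitrary, and any $K$ rows of $U$ are linearly independent. The matrix $U$ is known, or is estimated by the mean of $n_0$ i.i.d. unbiased reference measurements. These have finite variance and are independent of the cohort, and $n/n_0$ has a finite limit.

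Condition (R1) imposes the independence used in DECALS on one skewed gene only. Condition (R2) allows the arbitrary platform effects for which MEAD establishes identifiability.

**Theorem 4.** *Suppose that the model is regular and that (R1) or (R2) holds. Then there is an estimator with $\sqrt n(\hat\psi-\psi)\to\mathcal N(0,V)$ in distribution, and $V$ can be estimated consistently.*

The matrix $V$ includes all the uncertainty caused by the unobserved proportions. Applying the theorem separately to cases and controls gives Wald tests for CTS differential expression, differential co-expression and differences in composition. These tests have asymptotically exact level whenever the limiting variance is positive.

Under (R1), every gene may be differentially expressed, and the composition may change at the same time. One only needs to match labels between groups. Matching by the nearest signature matrix is consistent if the true matching is the unique nearest one.

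## 5 Discussion

We have shown that a large bulk cohort can take the place of both an external signature matrix and a large panel of signature genes. Independent gene sets recover the model up to an affine change of coordinates, and nonnegativity of expression then locates the pure cell types.

The results have limits. They assume a known $K$, samples on a common scale, independence of $X$ and $\pi$, and exact independence between separated gene sets. Theorems 2 and 4 are pointwise in the model. Program (5) and the search over networks are not efficient algorithms. The moment estimators are explicit when modules are known, but they use moments of high order and may need large cohorts. We have not studied their finite-sample behavior. Whether polynomial rates hold for purely log-normal expression with dependent cell types also remains open.

## References

Allman, E. S., Matias, C., and Rhodes, J. A. (2009), "Identifiability of parameters in latent structure models with many observed variables," *Annals of Statistics*, 37, 3099–3132.

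Cai, B., Zhang, J., Li, H., Su, C., and Zhao, H. (2022), "Statistical inference of cell-type proportions estimated from bulk expression data," arXiv:2209.04038.

Chamayou, J.-F. and Letac, G. (1994), "A transient random walk on stochastic matrices with Dirichlet distributions," *Annals of Probability*, 22, 424–430.

Chen, Z., Rahmani, E., and Halperin, E. (2024), Unico, bioRxiv, doi:10.1101/2024.01.27.577588.

Donoho, D. and Stodden, V. (2003), "When does non-negative matrix factorization give a correct decomposition into parts?" *Advances in Neural Information Processing Systems*, 16.

Fan, J., Ke, Z. T., and Shi, Z. (2026), "Optimal demixing of nonparametric densities," arXiv:2603.27457.

Fu, X., Huang, K., and Sidiropoulos, N. D. (2018), "On identifiability of nonnegative matrix factorization," *IEEE Signal Processing Letters*, 25, 328–332.

Gaillac, C. and Gautier, E. (2021), "Nonparametric classes for identification in random coefficients models when regressors have limited variation," arXiv:2105.11720.

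Hsu, D., Kakade, S. M., and Zhang, T. (2012), "A spectral algorithm for learning hidden Markov models," *Journal of Computer and System Sciences*, 78, 1460–1480.

Hu, Y. and Schennach, S. M. (2008), "Instrumental variable treatment of nonclassical measurement error models," *Econometrica*, 76, 195–216.

Katz-Samuels, J., Blanchard, G., and Scott, C. (2019), "Decontamination of mutual contamination models," *Journal of Machine Learning Research*, 20.

Kruskal, J. B. (1977), "Three-way arrays: rank and uniqueness of trilinear decompositions," *Linear Algebra and its Applications*, 18, 95–138.

Leurgans, S. E., Ross, R. T., and Abel, R. B. (1993), "A decomposition for three-way arrays," *SIAM Journal on Matrix Analysis and Applications*, 14, 1064–1083.

Patanè, G., Greven, S., and Menafoglio, A. (2026), "Random mixtures in Bayes Hilbert spaces," arXiv:2609.03523.

Rahmani, E., et al. (2018), "BayesCCE: a Bayesian framework for estimating cell-type composition from DNA methylation without the need for methylation reference," *Genome Biology*, 19, 141.

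Rahmani, E., et al. (2019), "Cell-type-specific resolution epigenetics without the need for cell sorting or single-cell biology," *Nature Communications*, 10, 3417.

Wang, J., Roeder, K., and Devlin, B. (2021), "Bayesian estimation of cell type-specific gene expression with prior derived from single-cell data," *Genome Research*, 31, 1807–1818.

Wilhelmsen, D. R. (1974), "A Markov inequality in several dimensions," *Journal of Approximation Theory*, 11, 216–220.

Wu, R., Ma, W.-K., Li, Y., So, A. M.-C., and Sidiropoulos, N. D. (2021), "Probabilistic simplex component analysis," arXiv:2103.10027.

Xie, D., Gui, L., and Wang, J. (2022), "Statistical inference for cell type deconvolution," arXiv:2202.06420, revised version.

## Supplementary Materials

### A1 Technical lemmas

**Lemma S1.** *Consider any model in which $S_1,S_2,S_3$ are pairwise separated, $X$ has finite moments of order $2d+1$, and $C$ is invertible. Then $H=\mathbb E\{\Phi_d(\theta)\Phi_d(\theta)^\top\}$ is invertible, and $\mathbb E(u_\alpha\mid\pi)=\eta^\alpha$ for $|\alpha|\le d$. In a regular model, $C$ is invertible for every $d$.*

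**Lemma S2.** *Let $c\ne0$, and let $\hat Q$ be a polynomial of degree at most $K$ whose coefficients are within $\delta$ of those of $cQ$. For small $\delta$, applying the factorization in Step 3 of Algorithm 1 to $\hat Q$ gives $\mathrm{dist}(\hat M,M)=O(\delta)$. The bound is uniform when $M$, $M^{-1}$, $c$ and $1/c$ are bounded.*

**Lemma S3.** *Give $\Delta$ the uniform probability measure. For $q\in L^2(\Delta)$ and $m\ge1$, let $q_m$ be the projection of $q$ onto those polynomials of degree at most $m$ that are orthogonal to all polynomials of degree less than $m$. Then $\|q_m\|_\infty\le c_Km^{2r}\|q\|_1$.*

We also use a standard uniqueness fact. Two random vectors whose Laplace transforms are finite and equal on a nonempty open set have the same law. To see this, tilt both laws at one point of the set and use uniqueness of moment generating functions.

### A2 Proofs of the lemmas

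**Lemma S1.** Write $L_a=L_{S_a,d}$ and $H_l=\mathbb E\{\eta_l\Phi_d(\theta)\Phi_d(\theta)^\top\}$. The three gene sets are mutually independent given $\pi$, so

$$C=L_1HL_2^\top,\qquad C_l=L_1H_lL_2^\top .$$

All these matrices are square. Hence $C$ is invertible exactly when $L_1$, $H$ and $L_2$ are, which is the case in a regular model. Moreover, $C^{-1}C_l=L_2^{-\top}H^{-1}H_lL_2^\top$.

Suppose that $b^\top\Phi_d(\theta)$ has degree less than $d$. Since $\eta_l$ is affine in $\theta$, we can write $\eta_l\,b^\top\Phi_d(\theta)=\tilde b^\top\Phi_d(\theta)$. Then $H_lb=H\tilde b$. So $H^{-1}H_l$ acts on the coefficients of such a polynomial as multiplication by $\eta_l$. Since $L_2^\top e_1=e_1$,

$$\mathbb E(u_\alpha\mid\pi)=\Phi_d(\theta)^\top(H^{-1}H_1)^{\alpha_1}\cdots(H^{-1}H_r)^{\alpha_r}e_1=\eta^\alpha .\qquad\square$$

**Lemma S2.** Identify polynomials of degree at most $K$ in $\eta$ with forms of degree $K$ in $\zeta$. Products of $K$ linear forms make up a closed cone, so a nearest product exists. It lies within $O(\delta)$ of $cQ$. Divide by $c$ and use coordinates $z=M^{-1}\zeta$. The product is then within $O(\delta)$ of $z_1\cdots z_K$.

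By compactness and unique factorization, its normalized factors tend to the coordinates as $\delta\to0$, up to order and sign. It can therefore be written as

$$\lambda\prod_k\Big(z_k+\sum_{l\ne k}E_{kl}z_l\Big),\qquad\lambda\to1,\quad E\to0.$$

For $l\ne k$, the coefficient of $z_l\prod_{m\ne k}z_m$ is $\lambda E_{kl}+O(\|E\|^2)$. This coefficient is also $O(\delta)$, so $\|E\|=O(\delta)$. The scalings that make the factors sum to $\sum_kz_k=\zeta_1$ are then $1+O(\delta)$. $\square$

**Lemma S3.** Markov's inequality on a convex body (Wilhelmsen, 1974) gives $\|\nabla q_m\|_\infty\lesssim m^2\|q_m\|_\infty$. Thus $|q_m|\ge\|q_m\|_\infty/2$ on a subset of $\Delta$ of measure $\gtrsim m^{-2r}$. It follows that

$$m^{-2r}\|q_m\|_\infty^2\lesssim\|q_m\|_2^2=\int qq_m\le\|q\|_1\|q_m\|_\infty .\qquad\square$$

### A3 Proof of Theorem 1

In this proof, separation refers to the union of the two models' networks. Under (D2) this union has degree at most $2s$. Every accessible set is therefore separated from some set of $r$ genes. As sets of size $2r$ are accessible, we can choose pairwise separated $S_1,S_2,S_3$ one after another. Under (D1), we choose one from each module.

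*Step 1: the proportions.* If some $\pi_k'$ vanishes almost surely, replace column $k$ of $X'$ by zero, which leaves the law of $y$ unchanged. The inequality $\mathbb Ey_j^m\ge\mathbb E(\pi_k')^m\,\mathbb E(X_{jk}')^m$ then shows that $X'$ has all moments.

The matrices $C$ and $C_l$ are the same in both models, so Lemma S1 applies to both with the same $u_\alpha$. Invertibility of $H$ in the second model shows that no $\pi_k'$ vanishes almost surely, so no column was replaced.

Put $\eta'=W_{S_3}'\pi'$. Then $\mathbb E\eta^\alpha=\mathbb Eu_\alpha=\mathbb E\eta'^\alpha$ for every $\alpha$. Both vectors are bounded, so $\eta\overset d=\eta'$, that is, $M\pi\overset d=M'\pi'$. The support of $M\pi$ spans $\mathbb R^K$, so $M'$ is invertible. Set $B=M^{-1}M'$. Then $B\pi'\overset d=\pi$, and $\mathbf 1^\top B=e_1^\top M'=\mathbf 1^\top$.

Put $X''=X'B^{-1}$. The second model now reads $y=X''(B\pi')$, where $B\pi'\sim G$ is independent of $X''$.

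*Step 2: the conditional laws on the support of $G$.* Say that $T$ *agrees* if $X_Tv\overset d=X_T''v$ for all $v\in\operatorname{supp}G$. Say that $S$ is *calibrated* if for every polynomial $q$ there is a polynomial $u$ with

$$\mathbb Eu(X_Sv)=q(v)=\mathbb Eu(X_S''v)\quad\text{for all }v\in\operatorname{supp}G.$$

By Step 1, $S_2$ is calibrated, since the monomials $\eta^\alpha$ span all polynomials on $\Delta$. Any set of $r$ genes that agrees is also calibrated, because it is informative.

Suppose that $S$ is calibrated and $T$ is separated from $S$. For bounded continuous $g$, computing $\mathbb E\{g(y_T)u(y_S)\}$ in both models gives

$$\int\{\mathbb Eg(X_Tv)-\mathbb Eg(X_T''v)\}\,q(v)\,dG(v)=0$$

for every polynomial $q$. The term in braces is continuous in $v$. By the Weierstrass theorem, it vanishes on $\operatorname{supp}G$. Hence $T$ agrees.

Under (D1), the modules containing $S_1$ and $S_3$ therefore agree. Then $S_1$ is calibrated, so the remaining module agrees. By independence of the modules, the set of all genes agrees.

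Under (D2), let $S$ be any set of $r$ genes. Choose a set $S^*$ of $r$ genes separated from $S\cup S_2$. Then $S^*$ is calibrated, and hence so is $S$. Every accessible $T$ is separated from some such $S$, so it agrees.

*Step 3: extension to the simplex.* Fix an accessible $T$ and a vector $t\ge0$. By Step 2, the random row vectors $t^\top X_T$ and $t^\top X_T''$ have finite and equal Laplace transforms on $\{cv:c>0,\ v\in\operatorname{supp}G\}$. This cone has nonempty interior in $\mathbb R^K$. The two vectors thus have the same law, which means that

$$t^\top X_T'\overset d=t^\top X_TB .$$

Taking $T=\{j\}$ gives $X_j'\overset d=X_jB$. In particular, $XB\ge0$ almost surely. For $v\in\Delta$, the nonnegative vectors $X_T'v$ and $X_TBv$ have equal Laplace transforms at every $t\ge0$. This proves (i).

*Step 4: irreducibility.* Applying (2) to each column of $B$ gives $B\ge0$. We also have $X_j'B^{-1}\overset d=X_j\ge0$ for every $j$. If the second model is irreducible, then $B^{-1}\ge0$ too. A nonnegative matrix with a nonnegative inverse has exactly one nonzero entry in each row and column. Its columns sum to one, so $B$ is a permutation matrix. $\square$

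### A4 Proofs of Propositions 1 and 2

**Proposition 1.** Fix $S=\{j_1,\dots,j_r\}$ and $d$. Then $\det L_{S,d}$ is a polynomial in the entries of $W_S$. At $W_S=(I_r,0)$ we have $y_{j_l}=\theta_l\xi_{j_ll}$. There $L_{S,d}$ is diagonal, with entries $\mathbb E\prod_l\xi_{j_ll}^{\alpha_l}>0$. The polynomial is therefore nonzero, and its zero set is null. Take the countable union over $S$ and $d$. $\square$

**Proposition 2.** We use the gamma-table identity for Dirichlet matrices (see Chamayou and Letac, 1994). Let $\Gamma_{kl}$, $1\le k,l\le K$, be independent gamma variables with unit scale. With $+$ denoting summation over an index, set

$$\pi_k=\frac{\Gamma_{k+}}{\Gamma_{++}},\qquad\pi_l'=\frac{\Gamma_{+l}}{\Gamma_{++}},\qquad R_{lk}=\frac{\Gamma_{kl}}{\Gamma_{k+}},\qquad R_{kl}'=\frac{\Gamma_{kl}}{\Gamma_{+l}}.$$

Then $\pi'=R\pi$ and $\pi=R'\pi'$. Normalized gamma vectors are independent of their sums, so $R$ is independent of $\pi$ and $R'$ is independent of $\pi'$.

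Let $Z$ be an independent matrix with independent exponential entries, and let $Z^{[1]},Z^{[2]}$ be its two modules. By Proposition 1, choose the means so that every set of $r$ genes is informative for $Z$. Put

$$X=\begin{pmatrix}Z^{[1]}\\Z^{[2]}R\end{pmatrix},\qquad X'=\begin{pmatrix}Z^{[1]}R'\\Z^{[2]}\end{pmatrix}.$$

Then $X\pi=X'\pi'$. Each model has two independent modules, Dirichlet proportions, finite moments and a row with full support.

In either model, $\det L_{S,d}$ is a rational function of the gamma shapes. As the off-diagonal shapes tend to zero, $R$ and $R'$ tend to $I$ in probability, and this determinant tends to its nonzero value for $Z$. Both models are therefore regular for almost all shapes. Finally, $\mathbb E\pi$ and $\mathbb E\pi'$ are the normalized row and column sums of the shapes. For almost all shapes these are not permutations of each other. $\square$

### A5 Proof of Theorem 2

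(i) The set $\mathcal M$ is weakly compact. Indeed, it is tight, the moment bound and independence pass to weak limits, and there are finitely many networks. The objective and the constraint in (5) are weakly continuous.

We have $\mathbb E\|\ell_n-\ell_{G,F}\|\le n^{-1/2}$, and changing one observation changes this norm by at most $1/n$. By the bounded differences inequality and the Borel–Cantelli lemma, the true model is almost surely feasible for all large $n$.

On this event, let $(G',F')$ be a limit point of $(\hat G,\hat F)$. It gives the true law of $y$. Theorem 1 provides $B\ge0$ with unit column sums, and minimality in (5) gives

$$\det\mathbb E(\pi'\pi'^\top)\le\det\mathbb E(\pi\pi^\top)=(\det B)^2\det\mathbb E(\pi'\pi'^\top).$$

These determinants are positive, so $|\det B|\ge1$. Hadamard's inequality gives $|\det B|\le\prod_k\|Be_k\|_2\le1$. Equality forces each column to be a coordinate vector, so $B$ is a permutation matrix.

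Add the bounded Lipschitz distance between $G'$ and $G$ to the largest such distance between the laws of $X_T'v$ and $X_Tv$, over accessible $T$ and $v\in\Delta$. Minimize this sum over relabelings. The result is a continuous function on $\mathcal M$ that vanishes at every limit point, so it tends to zero along $(\hat G,\hat F)$. Pairs of genes are accessible and third moments are bounded. Hence the means and covariances converge as well.

(ii) Since $T$ contains an informative set, $W_T$ is injective on $\{b:\mathbf 1^\top b=0\}$. The affine maps $\hat\pi(\cdot)$ thus converge to an affine map $\pi^*(\cdot)$ onto the hyperplane $\mathbf 1^\top v=1$.

By compactness, it suffices to consider sequences $v_n\to v$ in $\Delta$. By (i), both $\|\hat\pi(\hat Xv_n)-v_n\|$ and $\|\hat\pi(Xv_n)-v_n\|$ converge in law to $\|\pi^*(Xv)-v\|$. This limit has a continuous distribution function, because $X_Tv$ has a density. Both sequences of distribution functions therefore converge to it uniformly. Evaluating them at $\hat c(v_n)$ shows that the coverage tends to $1-\gamma$. $\square$

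### A6 Reduction to the estimation of $M$

We check that the moments of $\eta$ and the polynomials $\mu_g$, for monomials $g$ in at most two genes, are smooth functions of finitely many bulk moments. It follows that $\psi$ is a smooth function of these bulk moments and $M$.

Suppose first that a network is known, and fix $S_3$. For nonadjacent genes, $\mu_g$ factors into single-gene terms. So let $T$ be one gene or two adjacent genes. We need $S_2$ separated from $T\cup S_3$, and $S_1$ separated from $S_2\cup S_3$.

Under (D1), exchange $S_1$ and $S_2$ if necessary. Under (D2), $S_2$ exists if $(s+1)(r+|T|)+r\le p$. This holds for $|T|=1$. It also holds for $|T|=2$, because adjacency implies $s\ge1$. The set $S_1$ exists because $2r(s+1)+r\le p$. Formulas (3) and (4) are then rational in the bulk moments, with nonzero denominators.

If the network is unknown, list all graphs of degree at most $s$ in a fixed order. Select the first that is a network for some feasible model in (5). By the compactness argument in Section A5, the selection almost surely settles on a fixed graph. This is the first graph that is a network for some $(G',F')\in\mathcal M$ giving the true law of $y$.

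By Theorem 1(i), $(G',F')$ is regular and $M'=MB$. It has the same law of $\eta$ as the true model, and the same law of $y_T$ given $\eta$ for every accessible $T$. Hence (3) and (4), computed with the selected graph, return the true quantities. The set $\{1\}\cup S_2$ is accessible, so the conditional independence of gene 1 and $S_2$ also holds in the true model. We may therefore treat the network as known below.

### A7 Proof of Theorem 3

**Upper bound.** By (a), all sample moments used in (3) and (4) have error $O_P(n^{-1/2})$ uniformly. The matrices $H^{-1}=L_2^\top C^{-1}L_1$ and $M^{-1}$ are bounded. So the Gram matrices of $\Phi_e(\eta)$, $e\le2K$, have bounded inverses. The coefficients of $u_\alpha$ and of the required $\mu_g$, and the vector $\hat m$, therefore have error $O_P(n^{-1/2})$.

Let $h\le1/\Lambda$. By (b), $X_1\pi\le h$ implies $|X_1|\le1$. Substituting $x_k=hz_k/\pi_k$ gives

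$$h^{-K}\mathbb E\{\varphi(X_1\pi/h)\mid\pi\}=\frac1{Q(\eta)}\int_{z\ge0}\varphi(|z|)\,f\Big(\frac{hz_1}{\pi_1},\dots,\frac{hz_K}{\pi_K}\Big)dz .$$

A monomial of degree $m$ in $z$ contributes a multiple of $\int\varphi(t)t^{K-1+m}dt$, which is zero for $0<m<\beta$. By (c), the right side equals

$$\frac{c_f}{Q(\eta)}+O(h^\beta),\qquad c_f=\frac{P(0)}{(K-1)!}.$$

Also $\mathbb P(X_1\pi\le h\mid\pi)\lesssim h^K$. By conditional independence, the vector $(nh^K)^{-1}\sum_i\varphi(y_{i1}/h)\Phi_d(y_{iS_2})$ has bounded mean and variance $O\{(nh^K)^{-1}\}$. Lemma S1 now gives

$$\hat J=c_fJ+O_P\{h^\beta+(nh^K)^{-1/2}\},\qquad J=\mathbb E\frac{\Phi_K(\eta)\Phi_K(\eta)^\top}{Q(\eta)} .$$

As $0<Q(\eta)\le1$, the matrix $J$ dominates the Gram matrix of $\Phi_K(\eta)$ and has a bounded inverse. If $b_Q$ is the coefficient vector of $Q$, then $Jb_Q=\mathbb E\Phi_K(\eta)$. Hence

$$\hat J^{-1}\hat m=b_Q/c_f+O_P(\epsilon_n).$$

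Lemma S2 and Section A6 complete the proof of (i).

**Lower bound.** We compare two models whose signature matrices differ by order $\epsilon_n$.

*The first model.* Let $X$ have independent exponential entries. Choose $W$ as in Proposition 1, with distinct entries in row 2. Rescaling a row preserves informativeness, so we may assume that $v_0=(1/W_{11},\dots,1/W_{1K})^\top$ lies in $\Delta$. Put $D=\mathrm{diag}(v_0)^{-1}$, and let $G$ be uniform on

$$\{v\in\Delta:\|Dv-\mathbf 1\|_\infty\le1/16\}.$$

We can write $X_1=\rho\,\omega^\top D$, where $\rho\sim\mathrm{Gamma}(K)$ and $\omega$ is independent and uniform on $\Delta$.

Let $h=n^{-1/(2\beta+K)}$ and $\epsilon=c_*h^\beta$, where $c_*\le1/2$ is chosen below. Put $B=(1-\epsilon)I+\epsilon v_0\mathbf 1^\top$. Then

$$X_1B=\rho\,\{(1-\epsilon)\omega+\epsilon v_0\}^\top D .$$

The vector in braces is uniform on a shrunken simplex. Write its density relative to the uniform law on $\Delta$ as $1+q$. Then $\int q=0$ and $\|q\|_1\le2r\epsilon$. Lemma S3 gives $\|q_m\|_\infty\lesssim\epsilon m^{2r}$.

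*The second model.* Take $\pi'=B^{-1}\pi$ and $X_j'=X_jB$ for $j\ge2$. We cannot use $X_1B$ for gene 1, because it violates (c). Define instead

$$\tilde q(\rho,\omega)=\sum_{m=1}^N\chi(\rho/h_m)\,q_m(\omega),$$

where $\chi(z)=(1-e^{-z})^{\lceil\beta\rceil}$, $h_m=hm^{(2r+2)/\beta}$ and $N=\lceil\log_2n\rceil$. Since $0\le\chi(z)\le\min(1,z^\beta)$ for $z\ge0$,

$$|\tilde q|\lesssim\epsilon N^{2r+1}\to0,\qquad|\tilde q|\lesssim\epsilon(\rho/h)^\beta\le\rho^\beta. \tag{S1}$$

Each $q_m$ integrates to zero. For large $n$, the function $1+\tilde q$ is thus a probability density relative to the original law of $(\rho,\omega)$. Let $X_1'=\rho\,\omega^\top D$ under this new law, independent of the other rows.

By the second bound in (S1), the densities of $X_1'$ and $X_1$ differ by $O(|x|^\beta)$. By the first, all moments of the second model converge to those of the first. Both models therefore lie in $\mathcal P(\beta,\Lambda)$ for a fixed large $\Lambda$ and all large $n$.

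In row 2, $W_2'-W_2=\epsilon(W_2v_0\mathbf 1^\top-W_2)$. The entries of $W_2$ are distinct, so $\mathrm{dist}(W',W)\gtrsim\epsilon$.

*Comparison of the bulk laws.* Write the first model as $y=(XB)\pi'$, and condition on $\pi'=v$ in both models. The genes are then independent, and only gene 1 has a different law. Put $t=\omega^\top Dv$, so that $|t-1|\le1/8$. With $k(x,t)=t^{-K}x^{K-1}e^{-x/t}/(K-1)!$, the two densities of gene 1 are

$$g_0(x)=\int k(x,t)\{1+q(\omega)\}d\omega,\qquad g_1(x)=\int k(x,t)\{1+\tilde q(x/t,\omega)\}d\omega .$$

Their difference is

$$g_0(x)-g_1(x)=\int k(x,t)\Big(q-\sum_{m=1}^Nq_m\Big)d\omega+\sum_{m=1}^N\int k(x,t)\Big\{1-\chi\Big(\frac{x}{th_m}\Big)\Big\}q_m\,d\omega .$$

For complex $t$ with $|t-1|\le1/4$, we have $\mathrm{Re}(1/t)\ge4/5$. On this disc,

$$|k(x,t)|\lesssim x^{K-1}e^{-4x/5},\qquad|1-\chi\{x/(th_m)\}|\lesssim e^{-4x/(5h_m)} .$$

In the $m$th summand, subtract from the factor multiplying $q_m$ its Taylor polynomial of degree $m-1$ about $t=1$. This is a polynomial of degree less than $m$ in $\omega$, so it is orthogonal to $q_m$. By Cauchy's estimate, the remainder on $|t-1|\le1/8$ is at most $2^{1-m}$ times the supremum over the disc. Treat the first integral in the same way, using degree $N$. This gives

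$$|g_0(x)-g_1(x)|\lesssim\epsilon\,x^{K-1}e^{-4x/5}\Big\{2^{-N}N^{2r+1}+\sum_{m=1}^N2^{-m}m^{2r}e^{-4x/(5h_m)}\Big\}.$$

Moreover, $g_0(x)\gtrsim x^{K-1}e^{-8x/7}$. Since $8/5>8/7$, Minkowski's inequality yields

$$\Big\{\int\frac{(g_0-g_1)^2}{g_0}\Big\}^{1/2}\lesssim\epsilon\Big\{2^{-N}N^{2r+1}+\sum_m2^{-m}m^{2r}h_m^{K/2}\Big\}\lesssim\epsilon h^{K/2},$$

uniformly in $v$.

Kullback–Leibler divergence is bounded by chi-square divergence and cannot increase when $\pi'$ is discarded. The divergence between the laws of the two cohorts is thus $\lesssim n\epsilon^2h^K=c_*^2$. For small $c_*$, Pinsker's inequality bounds their total variation distance by $1/2$. Every estimator then errs by at least $\mathrm{dist}(W',W)/2$ with probability at least $1/4$ under one of the two models. $\square$

### A8 Proof of Proposition 3

The substitution of Section A7 and the Dirichlet integral give, uniformly on the support of $G$,

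$$\mathbb P(X_1\pi\le h\mid\pi)=c\,h^\tau\prod_k\pi_k^{-\tau_k}\{1+hR+O(h^2)\},\qquad R=\sum_k\frac{c_k\tau_k}{c_0(\tau+1)\pi_k},$$

with $c>0$. Let $\nu$ be the probability measure proportional to $\prod_k\pi_k^{-\tau_k}dG$, and put $\bar R=R-\int R\,d\nu$. By Lemma S1,

$$\mathbb E(u_\alpha\mid X_1\pi\le h)=\int\eta^\alpha(1+h\bar R)\,d\nu+O(h^2).$$

Let $\hat m_\alpha(h)$ be the average of $\hat u_{i\alpha}$ over samples with $y_{i1}\le h$, using $d=3K$. If $h\asymp n^{-1/(\tau+4)}$, its stochastic error is $O_P\{(nh^\tau)^{-1/2}\}=O_P(h^2)$. Hence $\hat m_\alpha(h)$ and $\{\hat m_\alpha(2h)-\hat m_\alpha(h)\}/h$ estimate $\int\eta^\alpha d\nu$ and $\int\eta^\alpha\bar R\,d\nu$ with error $O_P(h)$.

These moments are the coefficients of the linear system

$$\int\eta^\alpha(Q_1\bar R-Q_2)\,d\nu=0,\qquad|\alpha|\le2K,$$

in unknown polynomials $Q_1,Q_2$ of degree at most $K$. For any solution, $Q(Q_1\bar R-Q_2)$ is a polynomial of degree at most $2K$. Thus $\int Q(Q_1\bar R-Q_2)^2d\nu=0$. The support of $\nu$ has nonempty interior, so $Q_1\bar R=Q_2$ as rational functions.

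The function $\bar R$ has a pole along each hyperplane $\pi_k=0$, so every $\pi_k$ divides $Q_1$. The solutions therefore form the line spanned by $(Q,Q\bar R)$. The last right singular vector of the estimated system recovers this line with error $O_P(h)$. Apply Lemma S2 and Section A6.

To choose $h$ without knowing $\tau$, take the smallest power of $1/2$ for which at least $h^{-4}$ samples have $y_{i1}\le h$. This count is monotone in $h$ and binomial, with mean of order $nh^\tau$. With probability tending to one, the chosen $h$ is therefore one of a bounded number of deterministic values of order $n^{-1/(\tau+4)}$. A union bound completes the proof. $\square$

### A9 Proof of Theorem 4

By Section A6, it suffices to express $M$ as a function of finitely many bulk moments, and of $U$ under (R2), that is smooth near the truth. The central limit theorem and the delta method then give asymptotic normality. Plugging in sample covariances and the estimated gradient gives a consistent estimator of $V$.

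Under (R1), we use the simultaneous diagonalization of Leurgans et al. (1993). Let $A=M^{-1}$ have rows $a_k^\top$. Let $\sigma_k^2>0$ and $\kappa_k\ne0$ be the variance and third cumulant of $X_{1k}$. Formula (4) determines the conditional variance and third cumulant of gene 1 as forms in $\zeta$:

$$\sum_k\sigma_k^2(a_k^\top\zeta)^2,\qquad\sum_k\kappa_k(a_k^\top\zeta)^3 .$$

The first has matrix $N_2=A^\top\mathrm{diag}(\sigma_k^2)A$. Contracting the tensor of the second with a vector $b$ gives $N_3=A^\top\mathrm{diag}(\kappa_ka_k^\top b)A$. So $N_3N_2^{-1}$ has eigenvectors $a_k$ and eigenvalues $\kappa_ka_k^\top b/\sigma_k^2$.

Draw $b$ once from a distribution with a density. The eigenvalues are then distinct almost surely, so the eigenspaces depend smoothly on $N_2$ and $N_3$. The identity $\sum_ka_k=e_1$ fixes the scales of the eigenvectors.

Under (R2), the rows of $\tilde W=W_{T_0}M^{-1}$ are the coefficient vectors of the polynomials $\mu_{y_j}$, $j\in T_0$. The pair $(M,\lambda)$ solves the linear system

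$$\tilde WM=\mathrm{diag}(\lambda)U,\qquad e_1^\top M=\mathbf 1^\top .$$

Let $(N,\lambda')$ solve the homogeneous system. Then $\mathrm{diag}(\lambda)UM^{-1}N=\mathrm{diag}(\lambda')U$, so every row of $U$ is a left eigenvector of $M^{-1}N$. Any $K$ of these $K+1$ rows are linearly independent, which forces $M^{-1}N=cI$. The equation $e_1^\top N=0$ gives $c=0$, and then $\lambda'=0$.

The system thus has full column rank, and its least squares solution is smooth in $(\tilde W,U)$. $\square$
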